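\documentclass[a4paper, 10pt, reqno]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\sgn}{sgn}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ipr}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\bigipr}[2]{\bigl\langle #1, #2 \bigr\rangle}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Bignorm}[1]{\Bigl\lVert#1\Bigr\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\Bigabs}[1]{\Bigl\lvert#1\Bigr\rvert}

\begin{document}
\title{The exact maximum degrees of Steiner Minimal Trees in $\ell_p^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest degree of a vertex and the largest degree of a Steiner
point in a Steiner Minimal Tree in $\ell_p^d$, for all $1<p<\infty$ and all
$d\geq 2$.
For $p\geq 2$ both are at most $4$; the previous general bound was $7$
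(Swanepoel, 1999).
For $1<p<2$ the previous bound independent of $d$ was exponential in
$p^\ast=p/(p-1)$.
We show that for $d\geq 3$ both degrees equal $\min(d,f(p^\ast))$, where
$f(q)=q/\log 2+O(1)$ is an explicit function, with a single exception:
if $d\geq 4$ and $1.4523\ldots<p\leq 1.4789\ldots$, then a vertex can have
degree $4$, although a Steiner point cannot.
\end{abstract}

\section{Introduction}
Let $S$ be a finite subset of a Minkowski space $X$, that is, of a finite
dimensional real normed space.
A {\em Steiner Minimal Tree (SMT)} of $S$ is a tree of least total edge length
among those whose nodes are points of $X$ and include $S$.
Following \cite{Sw}, we call the nodes in $S$ {\em vertices} and the other nodes
{\em Steiner points}.
We write $v(X)$ and $s(X)$ for the largest degree that a vertex, respectively a
Steiner point, can have in an SMT in $X$.
This paper concerns $\ell_p^d$, the space $\R^d$ with the norm
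$\norm{x}_p=(\sum_\nu\abs{x_\nu}^p)^{1/p}$.

If $X$ is smooth and of dimension $d\geq 2$, then
$3\leq s(X)\leq v(X)\leq d+1$.
The bound on $s(X)$ is due to Lawlor and Morgan \cite{LM}, and the bound on
$v(X)$ to Swanepoel \cite{Sw}.
For the planes $\ell_p^2$ see also Liu and Du \cite{LD}.
In the two non-smooth cases it is known that $s(\ell_1^d)=v(\ell_1^d)=2d$ and
$s(\ell_\infty^d)=v(\ell_\infty^d)=2^d$; see \cite{Sw07}.

For $1<p<\infty$, Swanepoel \cite{Sw} discovered that the degrees are bounded
independently of $d$.
He found their exact values for $2\leq p<3.409\ldots$, and upper bounds of $5$,
$6$ or $7$ for larger $p$.
For $1<p<2$ and $d\geq 3$ he gave the estimates
\begin{equation}\label{old}
\min(d,f(p^\ast))\leq s(\ell_p^d)\leq v(\ell_p^d)\leq\min(d+1,2^{p^\ast}),
\end{equation}
where $p^\ast=p/(p-1)$ and $f(q)$ is the largest integer $m\geq 3$ such that
\begin{equation}\label{simplex}
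2(m-2)^q+(m-2)2^q\leq(m-1)^q+m-1.
\end{equation}
The lower bound grows linearly in $p^\ast$, and he left open the true order of
growth.
Later work has dealt with non-smooth norms \cite{Sw07} and with variants of the
underlying problem on sums of unit vectors \cite{Sw16}.
We know of no improvement of the bounds for $\ell_p^d$.

Here we compute $s(\ell_p^d)$ and $v(\ell_p^d)$ in all the remaining cases.
The results are Theorems~\ref{largep} and \ref{smallp} in
Section~\ref{results}.
For $p\geq 2$ no degree exceeds $4$.
For $1<p<2$ the lower bound in \eqref{old} is the exact value of $s(\ell_p^d)$.
It is also the exact value of $v(\ell_p^d)$, except on one short interval of
$p$, where a new configuration gives $v(\ell_p^d)=4>s(\ell_p^d)$ for $d\geq 4$.

In Section~\ref{conditions} we recall how the problem translates into one on
unit vectors in the dual space.
In Section~\ref{dimension} we improve $d+1$ to $d$ when $p\leq 3/2$ and
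$d\geq 3$.
Section~\ref{free} contains the bounds that do not depend on $d$.
As in \cite{Sw}, they come from inequalities for real numbers, but we replace
Khinchin's inequalities by two that are sharp for the present problem
(Lemmas~\ref{five} and \ref{main}).

\section{The balancing and collapsing conditions}\label{conditions}
A {\em norming functional} of $x\in X\setminus\{0\}$ is a unit vector
$x^\ast\in X^\ast$ with $\ipr{x^\ast}{x}=\norm{x}$, and $X$ is {\em smooth} if
it is always unique.
We call a finite family of unit vectors $x_i$ {\em collapsing} if
$$\Bignorm{\sum_{i\in J}x_i}\leq 1\quad\text{for every set $J$ of indices},$$
and {\em balanced} if $\sum_i x_i=0$.
Subfamilies of a collapsing family are collapsing.
These conditions were introduced in \cite{LM}; see also \cite{FLM}.

\begin{theorem}[{\cite{LM}, \cite[Theorems 1 and 2]{Sw}}]\label{star}
Let $a_1,\dots,a_m$ be distinct non-zero points of a smooth Minkowski space,
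with norming functionals $a_i^\ast$.
The star joining $0$ to the $a_i$ is an SMT of $\{0,a_1,\dots,a_m\}$ iff the
family $(a_i^\ast)$ is collapsing, and an SMT of $\{a_1,\dots,a_m\}$ iff this
family is collapsing and balanced.
\end{theorem}

The edges at a node of an SMT themselves form an SMT, and each unit functional
norms some vector.
So for smooth $X$, the number $v(X)$ is the largest size of a collapsing family
in $X^\ast$, and $s(X)$ is the largest size of a balanced one.

\begin{theorem}[{\cite[Theorems 3 and 4]{Sw}}]\label{known}
If $X$ is smooth and of dimension $d\geq 2$, then
$3\leq s(X)\leq v(X)\leq d+1$, and every collapsing family of size $d+1$ in
$X^\ast$ is balanced.
\end{theorem}

From now on $1<p<\infty$ and $q:=p^\ast$, so that the dual of $\ell_p^d$ is
$\ell_q^d$.
We abbreviate
$$R:=q-1,\qquad x^{[R]}:=\abs{x}^R\sgn x\quad(x\in\R).$$
The norming functional of a unit vector $x_i=(x_{i,\nu})_\nu\in\ell_q^d$ is
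$x_i^\ast=(x_{i,\nu}^{[R]})_\nu$.
The next lemma is a strict form of observations made in the proof of
\cite[Theorem 4]{Sw}.

\begin{lemma}\label{signs}
For a collapsing family in $\ell_q^d$ we have $\ipr{x_i^\ast}{x_j}<0$ for
$i\neq j$, and $\bigipr{x_i^\ast}{\sum_j x_j}\geq 0$.
Consequently $\bigipr{x_i^\ast}{\sum_{j\in J}x_j}>0$ if $J$ contains $i$ and
omits some index.
\end{lemma}

\proof
For $i\neq j$ we have $\ipr{x_i^\ast}{x_i+x_j}\leq 1$.
By strict convexity, equality would force $x_i+x_j=x_i$.
This gives the first claim.
The second holds because $\sum_{j\neq i}x_j$ has norm at most $1$.
\qed

\begin{lemma}\label{binomial}
For $x,y\geq 0$,
\begin{align}
(x+y)^r&\geq x^r+rx^{r-1}y+y^r &&\text{if } r\geq 2,\label{bin2}\\
(x+y)^q&\geq x^q+qx^{q-1}y+qxy^{q-1}+y^q &&\text{if } q\geq 3.\label{bin3}
\end{align}
\end{lemma}

\proof
Both are equalities at $y=0$.
Differentiation in $y$ reduces \eqref{bin2} to
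$(x+y)^{r-1}\geq x^{r-1}+y^{r-1}$.
It reduces \eqref{bin3} to \eqref{bin2} with $r=q-1$ and with $x,y$
interchanged.
\qed

\section{An upper bound in terms of the dimension}\label{dimension}
A collapsing family of size $d+1$ satisfies a linear relation, and so do its
norming functionals.
The following lemma shows what these two relations imply in a single
coordinate.

\begin{lemma}\label{weights}
Let $q\geq 3$ and $d\geq 3$.
Suppose that $w_0=1$, that $w_1,\dots,w_d\geq 1$, and that no $w_i$ exceeds the
sum of the others.
If $a_0,\dots,a_d\in\R$ satisfy $a_0\neq 0$ and
$\sum_{i=0}^d a_i=\sum_{i=0}^d w_ia_i^{[R]}=0$, then
$$\Gamma:=\sum_{j=1}^d w_j\bigl(\abs{a_0+a_j}^q-\abs{a_j}^q\bigr)>0.$$
\end{lemma}

\proof
We may take $a_0=1$.

Suppose first that exactly $k\geq 1$ of $a_1,\dots,a_d$ are non-negative, and
let $P$ be their sum.
The negative $a_j$ sum to $-1-P$, so $t:=\max_j(-a_j)\leq 1+P$.
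Put
$$D(x):=\abs{1+x}^q-\abs{x}^q-qx^{[R]}.$$
Then $D\geq 0$ by convexity, and $\Gamma=\sum_{j=1}^d w_jD(a_j)-q$.
For $x\geq 0$ we have $D(x)\geq 1+qx$ by \eqref{bin3}.
So the non-negative $a_j$ contribute at least $k+qP$ to the sum.
For $-t\leq x<0$ we have $D(x)\geq(q-t)\abs{x}^R$.
Since $\sum_{a_j<0}w_j\abs{a_j}^R\geq 1$, the negative $a_j$ contribute at
least $q-t$ (if $t>q$, use $D\geq 0$).
Hence
$$\Gamma\geq k+qP-t=(k-1)+(q-1)P+(1+P-t).$$
The three terms are non-negative.
If they all vanished, exactly one $a_j$ would be non-negative and exactly one
would be negative, contrary to $d\geq 3$.

Now suppose that $a_j=-t_j<0$ for all $j\geq 1$.
Then $\sum t_j=\sum w_jt_j^R=1$, and $\Gamma=\sum w_j\psi(t_j)$, where
$\psi(t):=(1-t)^q-t^q$.
This function decreases strictly on $[0,1]$, and $\psi(1-t)=-\psi(t)$.
If all $t_j\leq\frac12$, then $\Gamma>0$, because some $t_j<\frac12$.
So let $t_1>\frac12$, and put
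$$\delta:=\psi(1-t_1)>0,\qquad H:=\psi(t_2)+\psi(t_3).$$
Note that $\psi(t_j)\geq\delta$ for $j\geq 2$.
From $w_1\delta<w_1t_1^R\leq 1$ we get $\Gamma>H-1$, which suffices if
$H\geq 1$.
From $w_1\leq 1+\sum_{j\geq 2}w_j$ we get
$$\Gamma\geq-\delta+\sum_{j\geq 2}w_j(\psi(t_j)-\delta)\geq H-3\delta.$$
Moreover,
$$\tfrac14H^2\geq\psi(t_2)\psi(t_3)\geq(1-t_2)^q(1-t_3)^q-t_2^q-t_3^q
\geq\psi(t_2+t_3)\geq\delta.$$
Thus $\Gamma\geq H-\frac34H^2>0$ if $H<1$.
\qed

\begin{theorem}\label{dbound}
If $q\geq 3$ and $d\geq 3$, then a collapsing family in $\ell_q^d$ has at most
$d$ members.
\end{theorem}

\proof
Suppose that $x_0,\dots,x_d$ is collapsing.
By Theorem~\ref{known} it is balanced.
Choose a linear relation $\sum_i w_ix_i^\ast=0$ in which
$J:=\{i:w_i>0\}$ is non-empty.
If $J$ omitted an index, then by Lemma~\ref{signs} the functional
$\sum_i w_ix_i^\ast$ would be positive at $\sum_{j\in J}x_j$.
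So all $w_i>0$, and we may assume that $w_0=\min_i w_i=1$.
By the triangle inequality, no $w_i$ exceeds the sum of the others.

Lemma~\ref{weights} therefore applies to $(x_{0,\nu},\dots,x_{d,\nu})$ whenever
$x_{0,\nu}\neq 0$.
In the other coordinates $\Gamma=0$.
Summing over $\nu$ gives
$$\sum_{j=1}^d w_j\bigl(\norm{x_0+x_j}_q^q-1\bigr)>0,$$
which contradicts the collapsing condition.
\qed

\section{Upper bounds independent of the dimension}\label{free}
We begin with the case $q\leq 2$.

\begin{lemma}\label{five}
For all $a\in\R^5$,
$$\Delta(a):=\sum_{\abs{J}\in\{2,3\}}\Bigabs{\sum_{i\in J}a_i}
-4\sum_{i=1}^5\abs{a_i}\geq 0,$$
where $J$ runs over subsets of $\{1,\dots,5\}$.
The inequality is strict if four of the $a_i$ are positive and the fifth is
negative.
\end{lemma}

\proof
By symmetry we may assume that $a_1\geq\dots\geq a_5$ and $a_3\geq 0$.
The first sum in $\Delta(a)$ is at least
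$\Sigma:=\sum_J\epsilon_J\sum_{i\in J}a_i$ for any $\epsilon_J\in\{0,\pm1\}$.

If $a_5\geq 0$, take all $\epsilon_J=1$.
Then $\Sigma=10\sum\abs{a_i}$.

If $a_4\geq 0>a_5$, take $\epsilon_J=1$ when $5\notin J$, $\epsilon_J=-1$ for
the pairs containing $5$, and $\epsilon_J=0$ otherwise.
Then $\Sigma=5(a_1+a_2+a_3+a_4)-4a_5$.

If $a_4<0$, take $\epsilon_J=1$ when $J$ contains at least two of $1,2,3$, and
$\epsilon_J=-1$ otherwise.
Then $\Sigma=4(a_1+a_2+a_3-a_4-a_5)$.
\qed

\begin{theorem}\label{fourbound}
If $1<q\leq 2$, then a collapsing family in $\ell_q^d$ has at most $4$ members.
\end{theorem}

\proof
We use the classical embedding of $\ell_q^d$ into $L_1$ by stable laws
\cite{BDK}.
Let $Z=(Z_1,\dots,Z_d)$ have independent, identically distributed, symmetric
$q$-stable coordinates, scaled so that $\mathbb{E}\abs{Z_1}=1$.
Then $\mathbb{E}\abs{\ipr{Z}{x}}=\norm{x}_q$ for all $x$, and $Z$ lies in each
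non-empty open set with positive probability.

Suppose that $x_1,\dots,x_5$ is collapsing, and put
$\Phi(z):=\Delta(\ipr{z}{x_1},\dots,\ipr{z}{x_5})$.
This function is continuous and non-negative, and $\Phi(-x_1^\ast)>0$ by
Lemmas~\ref{signs} and \ref{five}.
Hence $\mathbb{E}\Phi(Z)>0$.
However, there are $20$ sets $J$ of size $2$ or $3$, so
$$\mathbb{E}\Phi(Z)=\sum_{\abs{J}\in\{2,3\}}\Bignorm{\sum_{i\in J}x_i}_q-20
\leq 0,$$
a contradiction.
\qed

\medskip
For $q>2$ the extremal families will consist of multiples of the vectors
\begin{equation}\label{yi}
y_i(t):=e_i-t\sum_{j\neq i}e_j\in\ell_q^{n+1},\qquad i=0,\dots,n,
\end{equation}
where $n\geq 3$ and $e_0,\dots,e_n$ is the standard basis.
For $0\leq t\leq 1$ put
$$E_n(q,t):=(1-t)^q+\gamma_nt^q,\qquad\gamma_n:=(n-1)2^{q-1}-\tfrac n2.$$
Then for $i\neq j$,
\begin{equation}\label{pairs}
\norm{y_i(t)+y_j(t)}_q^q-\norm{y_i(t)}_q^q=2E_n(q,t)-1.
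\end{equation}
In particular, \eqref{simplex} with $m=n+1$ says that $E_n(q,1/n)\leq\frac12$.
As a function of $t$, $E_n$ is strictly convex, and
\begin{equation}\label{minE}
\min_tE_n(q,t)=\bigl(1+\gamma_n^{-1/R}\bigr)^{-R},\quad
\text{attained at } t=\bigl(1+\gamma_n^{1/R}\bigr)^{-1}.
\end{equation}

\begin{lemma}\label{thresholds}
For each $m\geq 4$ there is a number $q_m>3$ such that, for $q\geq 2$,
inequality \eqref{simplex} holds iff $q\geq q_m$.
There is also a number $\bar q\in(3,q_4)$ such that, for $q\geq 2$, we have
$\min_tE_3(q,t)\leq\frac12$ iff $q\geq\bar q$.
\end{lemma}

\proof
Fix $0<t\leq 1/n$, and let $L=\log(1/t)$.
For $q\geq 2$,
\begin{align*}
-t^{-q}\frac{\partial E_n}{\partial q}
&=\Bigl(\frac{1-t}{t}\Bigr)^q\log\frac{1}{1-t}+(n-1)2^{q-1}(L-\log 2)-\frac n2L\\
&\geq\frac{(1-t)^2}{t}+2(n-1)(L-\log 2)-\frac n2L.
\end{align*}
For $n\geq 4$ this is positive, since $L\geq 2\log 2$.
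For $n=3$ it is at least $\frac43+\frac52\log 3-4\log 2>0$.
So $E_n(q,t)$ decreases strictly in $q$, and its limit is $0$.
As $n^3(2E_n(3,1/n)-1)=(n-2)(n^2-4n+5)>0$, the first claim follows.

Since $\gamma_3=2^q-\frac32>2^R$, the minimum of $E_3$ is attained only at a
point $t<\frac13$.
So the minimum decreases strictly in $q$, and is less than $\frac12$ at
$q=q_4$.
At $q=3$ it equals $(1+\sqrt{2/13})^{-2}>\frac12$.
\qed

\medskip
By \eqref{minE}, $\bar q=3.0880\ldots$ is the root in $(2,\infty)$ of
\begin{equation}\label{qbar}
\bigl(2^q-\tfrac32\bigr)\bigl(2^{1/(q-1)}-1\bigr)^{q-1}=1.
\end{equation}
The first values of $q_m$ were computed in \cite{Sw}:
$$q_4=3.2106\ldots,\quad q_5=3.4009\ldots,\quad q_6=3.6924\ldots,\quad
q_7=4.0934\ldots.$$

For $a=(a_0,\dots,a_n)\in\R^{n+1}$ and a parameter $\theta\geq 0$, put
$\sigma:=\sum_i a_i$, $\tau:=\sum_i a_i^{[R]}$ and
$$F(a):=\sum_{i<j}\abs{a_i+a_j}^q-\frac n2\sum_i\abs{a_i}^q-q\theta\sigma\tau.$$
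The last term will allow us to treat families that are not balanced.
For $0\leq t\leq 1$ let
\begin{equation}\label{G}
G(t):=F(1,-t,\dots,-t)
=n\bigl(E_n(q,t)-\tfrac12\bigr)-q\theta(1-nt)(1-nt^R).
\end{equation}
The next lemma reduces the positivity of $F$ to that of $G$.
(The vector $(n,-1,\dots,-1)$ is also extremal in the comparison of $\ell_q$
and $\ell_2$ norms of zero-sum vectors by Zhang \cite{Zhang}.
That inequality is a different one, and is not used here.)

\begin{lemma}\label{main}
Assume one of the following:
\begin{enumerate}
\item[\rm(A)] $n\geq 3$, $2<q\leq 4$ and $\theta=0$;
\item[\rm(B)] $n\geq 4$, $3\leq q\leq 4$ and $0\leq\theta\leq\frac12$;
\item[\rm(C)] $n\geq 4$, $q\geq 4$ and $\frac13\leq\theta\leq 1$.
\end{enumerate}
If $G>0$ on $[0,1]$, then $F(a)>0$ for all $a\neq 0$.
If $n=3$ and $G(\frac13)>0$, then $F(a)>0$ for all $a\neq 0$ with $\sigma=0$.
\end{lemma}

\proof
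Since $F$ is even, symmetric and homogeneous, it is enough to consider the cube
$$Q:=\{a:a_0=1,\ \abs{a_i}\leq 1\text{ for all }i\}.$$
Given $a\in Q$, we number its coordinates so that $\alpha:=a_1$ is the least
and $\beta:=a_2$ the greatest of $a_1,\dots,a_n$.
Put $r:=q-2$.
The partial derivatives of $F$ are given by
\begin{equation}\label{partial}
\frac1q\partial_kF=\sum_{j\neq k}(a_k+a_j)^{[R]}-\frac n2a_k^{[R]}
-\theta\tau-\theta R\sigma\abs{a_k}^r.
\end{equation}

\smallskip
{\em Step 1: if $\alpha<0$, $\alpha<\beta$ and $\alpha+\beta\geq-1$, then
$\partial_2F>\partial_1F$.}

Let
$$I(c):=\int_\alpha^\beta\abs{x+c}^r\,dx,\qquad
Y:=\abs{\beta}^r-\abs{\alpha}^r.$$
We shall use the fact that the integral of $\abs{x}^r$ over an interval of
given length increases with the distance of its midpoint from $0$.
Substituting $\sigma=1+\alpha+\beta+\sum_{j\geq 3}a_j$ in \eqref{partial} gives
$$\frac{\partial_2F-\partial_1F}{qR}=K_0+\sum_{j=3}^nK(a_j),$$
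where
$$K_0:=I(1)-I(0)-\theta(1+\alpha+\beta)Y,\qquad
K(c):=I(c)-\tfrac12I(0)-\theta cY.$$
We show that $K_0\geq 0$, and that $K(c)>0$ for all $c\in[\alpha,\beta]$.

If $-1\leq\alpha+\beta\leq 0$, then $I(1)\geq I(0)$ and $Y\leq 0$, so
$K_0\geq 0$.
If $\alpha+\beta>0$, then $0<Y\leq 1$.
The integral of $(1+x)^r-\abs{x}^r$ over $[\alpha,-\alpha]$ is non-negative, so
$$I(1)-I(0)\geq\int_{-\alpha}^\beta\bigl((1+x)^r-x^r\bigr)\,dx\geq 0.$$
This settles case (A).
In case (B) the integrand is at least $rx^{r-1}$.
So the integral is at least $Y$, while $\theta(1+\alpha+\beta)\leq 1$.
In case (C) the integrand is at least $rx^{r-1}+1$ by \eqref{bin2}.
So the integral is at least $Y+\alpha+\beta\geq(1+\alpha+\beta)Y$.
Thus $K_0\geq 0$ in all cases.

Next we claim that if $q\leq 4$, then for every interval $[\alpha,\beta]$ with
$\alpha<\beta$,
\begin{equation}\label{half}
I(c)>\tfrac12I(0)\quad\text{for all }c\in[\alpha,\beta].
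\end{equation}
By reflection we may assume for this claim that $\abs{\beta}\leq-\alpha$.
If $c\leq 0$, then $I(c)\geq I(0)>0$.
If $c>0$, put $u=-\alpha-c\geq 0$ and $z=\beta+c>0$, so that
$R\,I(c)=u^R+z^R$.
Since $c\leq z/2$ and $u+c\geq z-c$, convexity gives
\begin{align*}
R\,I(0)&=(u+c)^R+(z-c)^R\leq\bigl(u+\tfrac z2\bigr)^R+\bigl(\tfrac z2\bigr)^R\\
&\leq\bigl(\tfrac75\bigr)^{R-1}u^R
+\Bigl(\tfrac27\bigl(\tfrac74\bigr)^R+2^{-R}\Bigr)z^R.
\end{align*}
In the last step we wrote
$u+\frac z2=\frac57\cdot\frac{7u}5+\frac27\cdot\frac{7z}4$.
Both coefficients are convex in $R$.
They equal $1$ at $R=1$, and $\frac{49}{25}$ and $\frac{53}{32}$ at $R=3$.
So they are less than $2$, and \eqref{half} follows.

In case (A), \eqref{half} says that $K(c)>0$.
In case (B) we have $r\geq 1$, so $I(c)\geq I(0)+cY$ by convexity.
Together with \eqref{half} this gives
$$K(c)=(1-\theta)I(c)+\theta\bigl(I(c)-cY\bigr)-\tfrac12I(0)
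>\tfrac\theta2I(0)\geq 0.$$
In case (C), let $\lambda:=\theta^{1/(r-1)}$.
Bounding $\abs{\,\cdot\,}^r$ below by its tangent at $\lambda x$, we find
$$\abs{x+c}^r-\theta c\,rx^{[r-1]}
\geq\theta\bigl(1+(r-1)(1-\lambda)\bigr)\abs{x}^r
\geq\theta(2-\theta)\abs{x}^r,$$
where the second step is Bernoulli's inequality
$1-\lambda^{r-1}\leq(r-1)(1-\lambda)$.
As $\theta(2-\theta)\geq\frac59>\frac12$, integration gives $K(c)>0$.

\smallskip
{\em Step 2: if $\alpha+\beta<-1$, then $\beta<0$ and $\partial_2F<0$.}

Here $b:=-\beta>1+\alpha\geq 0$.
For the $n-1$ indices $j\in\{1,3,\dots,n\}$ put $t_j:=-a_j\geq b$.
If $\theta>0$, then $R\geq 2$, and \eqref{bin2} gives
\begin{align*}
\tau+R\sigma b^r&\geq 1-b^R-\sum_j\bigl(t_j^R+Rb^{R-1}t_j\bigr)\\
&\geq 1+(n-2)b^R-\sum_j(b+t_j)^R.
\end{align*}
Using \eqref{partial}, and then $b+t_1>1$ and $b+t_j\geq 2b$, we obtain in all
cases
\begin{align*}
-\frac1q\partial_2F
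&\geq\theta-(1-b)^R+(1-\theta)\sum_j(b+t_j)^R
+\Bigl((n-2)\theta-\frac n2\Bigr)b^R\\
&\geq 1-(1-b)^R+\Bigl((n-2)\bigl(\theta+(1-\theta)2^R\bigr)-\frac n2\Bigr)b^R.
\end{align*}
The coefficient of $b^R$ is non-negative: this is clear for $n\geq 4$, and for
$n=3$ we have $\theta=0$.
Hence $\partial_2F<0$.

\smallskip
{\em Step 3: conclusion.}

Let $G>0$ on $[0,1]$, and let $a$ minimize $F$ on $Q$.
Suppose first that $\alpha\geq 0$.
For $x,y\geq 0$ we have
$$(x+y)^q\geq x^q+y^q+q\theta(x^Ry+xy^R).$$
This is clear if $\theta=0$, and follows from \eqref{bin3} otherwise.
Summing over pairs gives
$$F(a)\geq\Bigl(\frac n2-q\theta\Bigr)\sum_ia_i^q=G(0)\sum_ia_i^q>0.$$
Now let $\alpha<0$.
By Step 2 we have $\alpha+\beta\geq-1$, since otherwise increasing $a_2$ would
decrease $F$.
By Step 1 we then have $\alpha=\beta$, since otherwise moving $a_1$ and $a_2$
towards each other by equal amounts would decrease $F$.
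So $F(a)=G(-\alpha)>0$.

For the last statement, let $n=3$ and let $a$ minimize $F$ on
$Q\cap\{\sigma=0\}$.
Then $\alpha<0$.
Also $\alpha+\beta\geq-1$: if $a_3\leq 0$ this follows from
$\alpha+\beta=-1-a_3$, and if $a_3>0$ it follows from $\beta>0$.
The move in Step 1 preserves $\sigma$, so $\alpha=\beta=-\frac13$ and
$F(a)=G(\frac13)>0$.
\qed

\begin{theorem}\label{qbound}
Let $q>2$, and let $d$ be arbitrary.
\begin{enumerate}
\item[\rm(a)] If $q<\bar q$, then $\ell_q^d$ has no collapsing family of size
$4$.
\item[\rm(b)] If $q<q_4$, then $\ell_q^d$ has no balanced collapsing family of
size $4$.
\item[\rm(c)] If $m\geq 5$ and $q<q_m$, then $\ell_q^d$ has no collapsing
family of size $m$.
\end{enumerate}
\end{theorem}

\proof
If $x_0,\dots,x_n$ is collapsing and $\theta\geq 0$, then by Lemma~\ref{signs},
\begin{multline*}
\sum_{\nu=1}^dF(x_{0,\nu},\dots,x_{n,\nu})\\
=\sum_{i<j}\norm{x_i+x_j}_q^q-\binom{n+1}{2}
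-q\theta\sum_i\Bigl\langle x_i^\ast,\sum_jx_j\Bigr\rangle\leq 0.
\end{multline*}
So (a) and (b) follow from Lemmas~\ref{thresholds} and \ref{main} with $n=3$
and $\theta=0$.

For (c), put $n=m-1$.
It is enough to find a $\theta$ that satisfies (A), (B) or (C) and makes $G$
positive on $[0,1]$.
By (a) we may assume that $q\geq 3$.
If $q\leq 4$, then $q<q_7$, so by passing to a subfamily we may assume that
$n\leq 6$.
If $q>4$, then $n\geq 6$, because $q_5,q_6<4$.

By \eqref{G}, the value of $\theta$ for which $G'(1/n)=0$ is
$$\theta_0:=\frac{(n-1)^R-\gamma_n}{n^R-n}.$$
Since $\gamma_n\geq n$, we have $\theta_0\leq 1$.
For $n\geq 5$ we have $(n-1)^R\geq(n-1)4^{R-1}\geq(n-1)2^R>\gamma_n$, so
$\theta_0>0$.
Thus if $\theta_0<0$, then $n=4$ and $\gamma_4>3^R$.
In that case \eqref{minE} gives
$$\min_tE_4(q,t)>(3/4)^R>\tfrac12,$$
because $R<q_5-1<\log 2/\log\frac43=2.409\ldots$, and we may take $\theta=0$.
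In all other cases we take $\theta=\theta_0$.

We check that (B) holds if $q\leq 4$.
The inequality $\theta_0\leq\frac12$ is equivalent to
$2(n-1)^R+2n\leq n^R+2(n-1)2^R$.
As $2n\leq\frac n2\,2^R$, it is enough that
$$\Bigl(\frac n{n-1}\Bigr)^R+\Bigl(\frac{3n}2-2\Bigr)\Bigl(\frac2{n-1}\Bigr)^R
\geq 2\quad\text{for }2\leq R\leq 3.$$
The first term increases with $R$ and the second decreases.
So the left side is at least $\frac{16}9+\frac{32}{27}$ for $n=4$, and at least
$\frac{25}{16}+\frac{11}{16}$ for $n=5$.
For $n=6$ it is at least $1.44+0.7$ on $[2,\frac52]$, and at least $1.57+0.44$
on $[\frac52,3]$.

We check that (C) holds if $q>4$.
Put $\varepsilon=1/n\leq\frac16$ and $V=\gamma_n\varepsilon^q$.
Then $V\leq\frac{n-1}2(2\varepsilon)^q\leq 8(n-1)\varepsilon^4$.
Since $q<q_m$, we also have $(1-\varepsilon)^q>\frac12-V$.
Therefore
\begin{align*}
\theta_0&\geq(1-\varepsilon)^R-nV
>(1+\varepsilon)\bigl(\tfrac12-V\bigr)-nV\\
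&\geq\frac{1+\varepsilon}2-8\varepsilon^2\geq\frac{13}{36}>\frac13,
\end{align*}
where we used $(n+1+\varepsilon)(n-1)<n^2$.

Finally,
$$\frac{G(t)}n=(1-t)^q+(\gamma_n-nq\theta)t^q+q\theta(t+t^R)
-\frac12-\frac{q\theta}n.$$
Now $\gamma_n/n\geq\frac34\,2^R-\frac12$, which is at least $q/2$ for $q\geq 3$
and at least $q$ for $q\geq 4$.
So $\gamma_n\geq nq\theta$, and $G$ is convex on $[0,1]$.
Since $G'(1/n)=0$, its minimum is $G(1/n)=n(E_n(q,1/n)-\frac12)$, and this is
positive because $q<q_m$.
\qed

\section{Exact values for $\ell_p^d$}\label{results}
We first show that Theorem~\ref{qbound} is sharp.
The construction in part (a) below is Swanepoel's, as is the function $h$ in
the proof \cite[Theorem 9]{Sw}.
We include an argument that covers all $q\geq q_m$ at once.

\begin{lemma}\label{examples}
{\rm(a)} If $m\geq 4$ and $q\geq q_m$, then $\ell_q^m$ has a balanced collapsing
family of size $m$.

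{\rm(b)} If $q\geq\bar q$, then $\ell_q^4$ has a collapsing family of size $4$.
\end{lemma}

\proof
(a) Let $n=m-1$.
The vectors $ny_i(1/n)$ from \eqref{yi} sum to $0$.
The $q$th power of the norm of a sum of $k$ of them is $m^{q+1}\varphi(k/m)$,
where
$$\varphi(x):=x(1-x)^q+(1-x)x^q=\varphi(1-x).$$
We have $\varphi'(x)=x^qh((1-x)/x)$, with $h(y):=y^q-qy^{q-1}+qy-1$.
Now $h(1)=0$ and $h'(1)=q(3-q)<0$, and $h$ is concave on $[1,q-2]$ and convex
on $[q-2,\infty)$.
So on $(1,\infty)$ it is first negative and then positive.
Hence on $[0,\frac12]$ the function $\varphi$ first increases strictly and then
decreases.
By \eqref{simplex}, $\varphi(2/m)\leq\varphi(1/m)$.
It follows that $\varphi(k/m)\leq\varphi(1/m)$ for all $k$, so the normalized
vectors are collapsing.

(b) Let $n=3$, and let $t$ be the minimizer in \eqref{minE}.
Since $q>3$, we have $2^R<\gamma_3<3^R$, so $\frac14<t<\frac13$.
Each $y_i(t)$ satisfies $\norm{y_i(t)}_q^q=1+3t^q$.
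By \eqref{pairs} and Lemma~\ref{thresholds}, the sum of two of these vectors is
no longer than one of them.
For the sum of three we need
$$3(1-2t)^q+(3^q-3)t^q\leq 1.$$
The left side is convex in $t$, equals $1$ at $t=\frac13$, and is at most
$\frac38+\frac{27}{64}<1$ at $t=\frac14$.
For the sum of all four, $4(1-3t)^q<4^{1-q}<1$.
\qed

\medskip
We can now state the main results.
By Theorem~\ref{known}, $s(\ell_p^2)=v(\ell_p^2)=3$ for all $1<p<\infty$, so
only $d\geq 3$ remains.

\begin{theorem}\label{largep}
Let $2\leq p<\infty$ and $d\geq 3$.
Then
$$s(\ell_p^d)=v(\ell_p^d)=
\begin{cases}
3&\text{if } p<\log 3/\log\frac32=2.7095\ldots,\\
4&\text{otherwise.}
\end{cases}$$
\end{theorem}

\proof
By \cite[Theorem 8]{Sw}, both numbers equal $3$ in the first case and are at
least $4$ in the second.
Theorem~\ref{fourbound} gives the upper bound of $4$.
\qed

\begin{theorem}\label{smallp}
Let $1<p<2$ and $d\geq 3$, and let $f$ and $\bar q$ be defined by
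\eqref{simplex} and \eqref{qbar}.
Then
$$s(\ell_p^d)=\min(d,f(p^\ast)),$$
and
$$v(\ell_p^d)=
\begin{cases}
\min(d,4)&\text{if } \bar q\leq p^\ast<q_4,\\
\min(d,f(p^\ast))&\text{otherwise.}
\end{cases}$$
Moreover, $f(q)=q/\log 2+O(1)$ as $q\to\infty$.
\end{theorem}

\proof
For $m\geq 5$, Lemma~\ref{examples}(a) gives a collapsing family of size $m$
when $q=q_{m+1}$.
So $q_m\leq q_{m+1}$ by Theorem~\ref{qbound}(c).
Also $q_4<q_5$.

Let $n=m-1$.
The equation $E_n(q_m,1/n)=\frac12$ gives $(1-1/n)^{q_m}<\frac12$, so
$q_m\to\infty$.
The same equation then gives $(1-1/n)^{q_m}=\frac12-O(n^{-3})$, whence
$$q_m=\bigl(m-\tfrac32\bigr)\log 2+O(1/m).$$
By Lemma~\ref{thresholds}, $f(q)=3$ for $2<q<q_4$, and $f(q)=m$ for
$q_m\leq q<q_{m+1}$.
This proves the estimate for $f$.

Now let $q=p^\ast$, and recall that $3\leq s(\ell_p^d)\leq v(\ell_p^d)$.
If $q<\bar q$, both numbers equal $3$ by Theorem~\ref{qbound}(a).
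So let $q\geq\bar q$.
Then $q>3$, and $v(\ell_p^d)\leq d$ by Theorem~\ref{dbound}.

If $q<q_4$, then $v(\ell_p^d)\leq 4$ by Theorem~\ref{qbound}(c), with equality
for $d\geq 4$ by Lemma~\ref{examples}(b).
By Theorem~\ref{qbound}(b), $s(\ell_p^d)=3$.

If $q\geq q_4$, then Theorem~\ref{qbound}(c) with $m=f(q)+1$ gives
$v(\ell_p^d)\leq f(q)$.
The inequality $s(\ell_p^d)\geq\min(d,f(q))$ is clear for $d=3$.
For $d\geq 4$ it follows from Lemma~\ref{examples}(a) with $m=\min(d,f(q))$.
\qed

\medskip
In particular, for $1<p<\infty$ and $d\geq 2$ we have
$s(\ell_p^d)\neq v(\ell_p^d)$ exactly when $d\geq 4$ and
$1.4523\ldots<p\leq 1.4789\ldots$.
For $d\geq 3$, the general bound $d+1$ is attained by $\ell_p^d$ exactly when
$d=3$ and $p\geq\log 3/\log\frac32$.

\end{document}
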